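\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\Beta}{\mathrm{B}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\hgt}{\operatorname{ht}}

\title{Cluster Poset Asymptotics Using Symmetric Integrands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two permutations are \emph{strongly c-Wilf equivalent} if their numbers of consecutive occurrences are equidistributed on $\Sym_n$ for every $n$. In 2018, Lee and Sah \cite{LS} proved that such permutations have the same first and last entries up to reversal and complementation, settling conjectures of Elizalde \cite{E13} and of Dwyer and Elizalde \cite{DE}. The main step is an asymptotic formula for the number of linear extensions of a cluster poset. We give a short proof of this formula. We write the number as an integral over a simplex and use monotonicity to place the integrand between two symmetric products, each of which integrates to a power of a beta integral divided by a factorial. This gives explicit upper and lower bounds within a polynomial factor of each other. We include the full deduction of the results on c-Wilf equivalence, and we also prove a conjecture of Lee and Sah on random linear extensions.
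\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

The systematic study of consecutive patterns in permutations began with work of Elizalde and Noy in 2003 \cite{EN03}. One of its basic problems is to decide when two patterns have the same enumeration. The 2016 survey of Elizalde \cite{E16} gives an account of the area.

We first fix terminology. An \emph{occurrence} of $\pi\in\Sym_m$ in $\sigma\in\Sym_n$ is a block of $m$ adjacent entries of $\sigma$ in the same relative order as $\pi$. Patterns $\pi,\tau\in\Sym_m$ are \emph{strongly c-Wilf equivalent}, written $\pi\overset{s}{\sim}\tau$, if for every $n$ and $r$, equally many elements of $\Sym_n$ have exactly $r$ occurrences of $\pi$ as have exactly $r$ occurrences of $\tau$. They are \emph{c-Wilf equivalent}, written $\pi\sim\tau$, if this holds for every $n$ and $r=0$.

Reversing or complementing a pattern does not change its class under either relation. We may therefore restrict attention to \emph{standard} patterns, those with $\pi_1<\pi_m$ and $\pi_1+\pi_m\le m+1$. A pattern is \emph{non-overlapping} if two distinct occurrences of it can never share more than one entry. In 2011, Duane and Remmel \cite{DR} showed that non-overlapping patterns in $\Sym_m$ with the same first and last entries are strongly c-Wilf equivalent. Elizalde \cite{E13} conjectured a converse, and Dwyer and Elizalde \cite[Conjecture~7]{DE} extended the conjecture to all patterns. In 2018, Lee and Sah proved both statements.

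\begin{theorem}[\cite{LS}]\label{thm:wilf}
Standard patterns $\pi,\tau\in\Sym_m$ satisfy $\pi_1=\tau_1$ and $\pi_m=\tau_m$ under either of the following hypotheses:
\begin{enumerate}
\item[(i)] $\pi$ and $\tau$ are non-overlapping and $\pi\sim\tau$;
\item[(ii)] $\pi\overset{s}{\sim}\tau$.
\end{enumerate}
\end{theorem}

The cluster method of Goulden and Jackson \cite{GJ} reduces Theorem~\ref{thm:wilf} to a question about the following special case of the \emph{cluster posets} of Elizalde and Noy \cite{EN12}.

\begin{definition}[cf.\ {\cite[Section~2.2]{DE}}]
For integers $1\le a<b\le m$ and $n\ge1$, take $n$ disjoint chains $A_{i,1}<\cdots<A_{i,m}$, where $1\le i\le n$, and identify $A_{i,b}$ with $A_{i+1,a}$ for each $i<n$. The resulting poset on $(m-1)n+1$ elements is denoted $P_n^{m,a,b}$.
\end{definition}

Write $e(P)$ for the number of linear extensions of $P$. The task is to recover $(a,b)$, up to symmetry, from the sequence $e(P_n^{m,a,b})$. Most of the work in \cite{LS} goes into the following estimate.

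\begin{theorem}[\cite{LS}]\label{thm:main}
For fixed integers $1\le a<b\le m$, as $n\to\infty$,
\[
\log e(P_n^{m,a,b})=(m-b+a-1)\,n\log n+c(m,a,b)\,n+O_{m,a,b}(\log n).
\]
In terms of the beta function $\Beta$, the linear coefficient is
\begin{align*}
c(m,a,b)={}&(b-a)\log\Beta\left(\frac{a-1}{b-a}+1,\frac{m-b}{b-a}+1\right)-\log\Beta(a,m-b+1)\\
&-\log\Gamma(m-b+a+1)+(m-1)\log(m-1)\\
&-(b-a)\log(b-a)-m+b-a+1.
\end{align*}
\end{theorem}

\begin{remark}
The term of order $n\log n$ was found earlier by Dwyer and Elizalde \cite[Lemma~18]{DE}, who also conjectured the next statement \cite[Conjecture~21]{DE}.
\end{remark}

\begin{corollary}[\cite{LS}]\label{cor:main}
Suppose that the integers $1\le a<b\le m$ and $1\le a'<b'\le m$ satisfy $b-a=b'-a'>1$ and $a+b<a'+b'\le m+1$. Then $e(P_n^{m,a,b})<e(P_n^{m,a',b'})$ for all large $n$.
\end{corollary}

In this paper we give a simpler proof of these results. Lee and Sah enlarge the poset and express its number of linear extensions as an integral in $n+1$ variables, whose integrand involves powers of the gaps between successive variables. They substitute the inverse of an incomplete beta function, control the effect on the gaps by the mean value theorem and a case analysis, and then estimate a Dirichlet integral and an alternating sum of such integrals.

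We avoid all of these steps by using more variables, one for each element of the chain from $A_{1,a}$ to $A_{n,b}$. No gaps then appear, and every factor of the integrand is a monotone function of one variable. Sharing each factor equally among $b-a$ neighboring variables gives a symmetric integrand. One direction of sharing yields an upper bound, and the other yields a lower bound.

Our starting point, as in \cite{LS}, is the standard interpretation of $e(P)/|P|!$ as a volume \cite{St}. The closest other work is that of Blitvi\'c, Kammoun, and Steingr\'imsson \cite[Section~3]{BKS}. They observe that when $b-a=1$ the integrand is already symmetric in its interior variables, and they use this to obtain an exact formula in that case. Our comparison makes such a symmetry available for every value of $b-a$.

In Section~\ref{sec:integral}, we will express $e(P_n^{m,a,b})$ as an integral. In Section~\ref{sec:bound}, we will bound this integral and obtain Theorem~\ref{thm:main}. In Section~\ref{sec:wilf}, we will deduce Corollary~\ref{cor:main} and Theorem~\ref{thm:wilf}, following the route of \cite{DE,LS}. In Section~\ref{sec:remarks}, we will show that the same bounds settle the concentration conjecture of \cite{LS}.

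\section{Linear Extensions as an Integral}\label{sec:integral}

Fix $m$, $a$, and $b$; implied constants may depend on them. Throughout, we write
\[
p=a-1,\qquad q=m-b,\qquad d=b-a,\qquad k=dn,\qquad N=(m-1)n+1.
\]
The elements $A_{i,j}$ with $a\le j\le b$ form a chain $Z_0<Z_1<\cdots<Z_k$, which we call the \emph{spine}. Here $A_{i,a}=Z_{d(i-1)}$ and $A_{i,b}=Z_{di}$. The rest of $P_n^{m,a,b}$ consists of disjoint chains attached to the spine: for each $1\le i\le n$, one of size $p$ below $Z_{d(i-1)}$ and one of size $q$ above $Z_{di}$.

Give the elements $X$ of the poset independent uniform labels $\varphi(X)\in(0,1)$. All $N!$ relative orders of the labels are equally likely, so $\varphi$ is order-preserving with probability $e(P_n^{m,a,b})/N!$.

Now condition on the spine labels $x_j=\varphi(Z_j)$, and suppose that they are increasing. The chain of size $p$ attached to $Z_{d(i-1)}$ is labeled correctly when its labels lie below $x_{d(i-1)}$ and come in the right order. This has probability $x_{d(i-1)}^p/p!$. Likewise, the chain of size $q$ attached to $Z_{di}$ is labeled correctly with probability $(1-x_{di})^q/q!$. These events are conditionally independent, so
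\begin{equation}\label{eqn:integral}
e(P_n^{m,a,b})=\frac{N!}{(p!\,q!)^n}\,J_n,
\end{equation}
where
\[
J_n=\int\limits_{0<x_0<\cdots<x_k<1}W\,d\mathbf{x}
\qquad\text{and}\qquad
W=\prod_{i=1}^n x_{d(i-1)}^{\,p}\,(1-x_{di})^q.
\]

\section{Bounding $J_n$}\label{sec:bound}

Define
\[
h(x)=x^{p/d}(1-x)^{q/d},\qquad
\beta=\int_0^1h(x)\,dx=\Beta\left(\frac pd+1,\frac qd+1\right).
\]
The product $h(t_1)\cdots h(t_r)$ is symmetric, and its integral over the unit cube is $\beta^r$. Hence
\begin{equation}\label{eqn:symmetric}
\int\limits_{0<t_1<\cdots<t_r<1}h(t_1)\cdots h(t_r)\,d\mathbf{t}=\frac{\beta^r}{r!}.
\end{equation}
We compare $W$ with two products of this form.

\begin{lemma}\label{lem:bounds}
For every $n\ge1$,
\[
\frac{\beta^{k+2d-1}}{(k+2d-1)!}\le J_n\le\frac{\beta^k}{k!}.
\]
\end{lemma}

\begin{proof}
Let $0<x_0<\cdots<x_k<1$. Each of the $d$ indices $j$ with $d(i-1)<j\le di$ satisfies $x_{d(i-1)}^{p/d}(1-x_{di})^{q/d}\le h(x_j)$. Multiplying over all such $j$ and all $1\le i\le n$ gives
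\begin{equation}\label{eqn:upper}
W\le h(x_1)\cdots h(x_k).
\end{equation}
Since $x_0$ ranges over an interval of length at most $1$, the upper bound follows from \eqref{eqn:symmetric}.

For the lower bound, add $d-1$ variables at each end, so that $0<x_{1-d}<\cdots<x_{k+d-1}<1$. For $1\le i\le n$, we have
\[
x_{d(i-1)}^{\,p}\ge\prod_{s=0}^{d-1}x_{d(i-1)-s}^{\,p/d}
\qquad\text{and}\qquad
(1-x_{di})^q\ge\prod_{s=0}^{d-1}(1-x_{di+s})^{q/d}.
\]
Multiplying over $i$, and then inserting further factors that are at most $1$, gives
\[
W\ge\prod_{j=1-d}^{k-d}x_j^{p/d}\prod_{j=d}^{k+d-1}(1-x_j)^{q/d}\ge\prod_{j=1-d}^{k+d-1}h(x_j).
\]
Integrate over all $k+2d-1$ ordered variables. The left side gives at most $J_n$, because $W$ does not involve the added variables and they range over a set of volume at most $1$. The right side gives $\beta^{k+2d-1}/(k+2d-1)!$ by \eqref{eqn:symmetric}.
\end{proof}

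\begin{proof}[Proof of Theorem~\ref{thm:main}]
The bounds in Lemma~\ref{lem:bounds} differ by a factor of $O(n^{2d-1})$. By \eqref{eqn:integral} and Stirling's formula,
\begin{align*}
\log e(P_n^{m,a,b})&=\log\frac{((m-1)n+1)!}{(dn)!}+n\log\frac{\beta^d}{p!\,q!}+O(\log n)\\
&=(m-1-d)\,n\log n+cn+O(\log n),
\end{align*}
where
\begin{equation}\label{eqn:c}
c=\log\frac{\beta^d}{p!\,q!}+(m-1)\log(m-1)-d\log d-(m-1-d).
\end{equation}
Since $p!\,q!=\Beta(a,m-b+1)\,\Gamma(m-b+a+1)$, we have $c=c(m,a,b)$.
\end{proof}

\section{Consequences for c-Wilf equivalence}\label{sec:wilf}

It remains to prove Corollary~\ref{cor:main} and Theorem~\ref{thm:wilf}. Given a second pair $(a',b')$, we write $p'$, $q'$, and $\beta'$ for the associated quantities. If $b-a=b'-a'$ and $a+b<a'+b'\le m+1$, then
\begin{equation}\label{eqn:order}
p+q=p'+q'\qquad\text{and}\qquad p<p'\le q'<q.
\end{equation}
The first proof is a multiplicative form of the trigamma computation in \cite[Section~5]{LS}.

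\begin{proof}[Proof of Corollary~\ref{cor:main}]
By \eqref{eqn:order}, we have $p'q'-pq=(p'-p)(q-p')>0$. Thus the sequence
\[
r_j=\frac{(j+p')(j+q')}{(j+p)(j+q)}=1+\frac{p'q'-pq}{(j+p)(j+q)}\qquad(j\ge1)
\]
is strictly decreasing. Euler's formula \cite[6.1.2]{AS} states that for $x\ge0$,
\[
\Gamma(1+x)=\lim_{L\to\infty}\frac{L!\,L^x}{(1+x)(2+x)\cdots(L+x)}.
\]
Together with $p+q=p'+q'$, it gives
\[
\frac{p!\,q!}{p'!\,q'!}=\prod_{j=1}^\infty r_j
\qquad\text{and}\qquad
\frac{\beta}{\beta'}=\frac{\Gamma(1+p/d)\,\Gamma(1+q/d)}{\Gamma(1+p'/d)\,\Gamma(1+q'/d)}=\prod_{i=1}^\infty r_{di}.
\]
Hence, by \eqref{eqn:c},
\[
c(m,a',b')-c(m,a,b)=\sum_{i=1}^\infty\log\frac{r_{d(i-1)+1}\cdots r_{di}}{r_{di}^{\,d}}.
\]
Every term is positive because $d>1$, and Theorem~\ref{thm:main} finishes the proof.
\end{proof}

The link with patterns is the following known consequence of the cluster method \cite{GJ,EN12,DE}. We include its proof for completeness.

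\begin{lemma}\label{lem:cluster}
Under either hypothesis of Theorem~\ref{thm:wilf}, we have $e(P_n^{m,\pi_1,\pi_m})=e(P_n^{m,\tau_1,\tau_m})$ for all $n\ge1$.
\end{lemma}

\begin{proof}
A \emph{marked permutation} is a permutation together with a chosen set of occurrences of $\pi$. Cut it between every two adjacent entries that do not lie in a common marked occurrence. The pieces are single entries and \emph{clusters}, that is, marked permutations of length greater than $1$ with no cut. Conversely, any sequence of such pieces, with any distribution of the values among them, arises from exactly one marked permutation. Let $R_\pi(t,z)$ be the sum of $t^nz^\ell/\ell!$ over all clusters, where $\ell$ is the length and $n$ is the number of marks. Writing $\operatorname{occ}_\pi(\sigma)$ for the number of occurrences of $\pi$ in $\sigma$, we obtain
\[
\sum_{\ell\ge0}\sum_{\sigma\in\Sym_\ell}(1+t)^{\operatorname{occ}_\pi(\sigma)}\frac{z^\ell}{\ell!}=\frac1{1-z-R_\pi(t,z)}.
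\]
Thus $\pi\overset{s}{\sim}\tau$ implies $R_\pi(t,z)=R_\tau(t,z)$, and $\pi\sim\tau$ implies $R_\pi(-1,z)=R_\tau(-1,z)$.

A cluster with $n$ marks has length $N=(m-1)n+1$ exactly when each marked occurrence shares only its last entry with the next. In that case, let $A_{i,j}$ denote the position of the $j$th smallest entry of the $i$th marked occurrence. These positions are determined by $\pi$, and $A_{i,\pi_m}=A_{i+1,\pi_1}$. So these clusters correspond to the linear extensions of $P_n^{m,\pi_1,\pi_m}$. Under (ii), the lemma follows by comparing coefficients of $t^nz^N$. Under (i), all clusters have this form, so the coefficient of $z^N/N!$ in $R_\pi(-1,z)$ is $(-1)^ne(P_n^{m,\pi_1,\pi_m})$, and likewise for $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wilf}]
Put $a=\pi_1$, $b=\pi_m$, $a'=\tau_1$, and $b'=\tau_m$. Lemma~\ref{lem:cluster} gives $e(P_n^{m,a,b})=e(P_n^{m,a',b'})$ for all $n$. The leading term in Theorem~\ref{thm:main} then forces $b-a=b'-a'=d$. Suppose that $a\ne a'$, say $a<a'$. As $\tau$ is standard, we have $a+b<a'+b'\le m+1$. So \eqref{eqn:order} holds, and Corollary~\ref{cor:main} rules out $d>1$.

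For $d=1$ we take $n=2$, as in \cite[Proposition~20]{DE}. The element $A_{1,b}=A_{2,a}$ is comparable to every element of $P_2^{m,a,b}$. Below it are two unrelated chains of sizes $p$ and $p+1$, and above it are two of sizes $q$ and $q+1$. Hence $e(P_2^{m,a,b})=u_pu_q$, where $u_j=\binom{2j+1}{j}$. The ratio $u_{j+1}/u_j=4-2/(j+2)$ is strictly increasing, so \eqref{eqn:order} gives $u_{p'}/u_p<u_q/u_{q'}$. This says that $e(P_2^{m,a',b'})<e(P_2^{m,a,b})$, a contradiction. Therefore $a=a'$ and $b=b'$.
\end{proof}

\section{Further remarks}\label{sec:remarks}

The estimates of Section~\ref{sec:bound} also locate the spine in a typical linear extension. Let $g(x)=\beta^{-1}\int_0^xh(u)\,du$, an increasing homeomorphism of $[0,1]$, and let $f=g^{-1}$. Write $\hgt(X)\in\{1,\ldots,N\}$ for the position of $X$ in a uniformly random linear extension of $P_n^{m,a,b}$. Lee and Sah \cite[Conjecture~6.1]{LS} conjectured that with probability tending to $1$,
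\[
\hgt(Z_{di})=N\left(f\left(\frac{i+1}{n+2}\right)+o(1)\right)\qquad\text{for all }0\le i\le n.
\]
Since $f$ is uniformly continuous and $\left|\frac{i+1}{n+2}-\frac in\right|\le\frac1{n+2}$, this follows from the next statement.

\begin{proposition}
As $n\to\infty$, we have $\max_{0\le j\le k}\left|\hgt(Z_j)/N-f(j/k)\right|\to0$ in probability.
\end{proposition}

\begin{proof}
We use the Dvoretzky--Kiefer--Wolfowitz inequality \cite{Ma} in the following form. If $U_1<\cdots<U_r$ are the sorted values of $r$ independent uniform points of $(0,1)$ and $\varepsilon>0$, then
\begin{equation}\label{eqn:dkw}
\Pr\Bigl(\max_{1\le j\le r}|U_j-j/r|>\varepsilon\Bigr)\le2\exp(-2r\varepsilon^2).
\end{equation}

Condition the labeling $\varphi$ of Section~\ref{sec:integral} on being order-preserving, so that it induces a uniformly random linear extension. The sorted values of independent uniform labels are independent of their relative order, so the conditioning does not change their law. By \eqref{eqn:dkw} with $r=N$, the spine labels satisfy $\max_j|x_j-\hgt(Z_j)/N|\to0$ in probability.

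Under the same conditioning, $(x_0,\ldots,x_k)$ has density $W/J_n$ on the simplex. By \eqref{eqn:upper} and the lower bound in Lemma~\ref{lem:bounds}, the density of $(x_1,\ldots,x_k)$ is at most
\[
O(n^{2d-1})\cdot k!\prod_{j=1}^k\frac{h(x_j)}{\beta}.
\]
Apart from the factor $O(n^{2d-1})$, this is the density of the sorted values of $k$ independent points with distribution function $g$. Applying $g$ makes such points uniform. So for each fixed $\varepsilon>0$, \eqref{eqn:dkw} gives
\[
\Pr\Bigl(\max_{1\le j\le k}|g(x_j)-j/k|>\varepsilon\Bigr)\le O(n^{2d-1})\exp(-2k\varepsilon^2)\to0.
\]
The index $j=0$ is covered by $0<g(x_0)<g(x_1)$. By uniform continuity of $f$, we conclude that $\max_j|x_j-f(j/k)|\to0$ in probability, and the proposition follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS}
M.~Abramowitz and I.~A. Stegun, \emph{Handbook of Mathematical Functions}, National Bureau of Standards, 1964.

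\bibitem{BKS}
N.~Blitvi\'c, M.~S. Kammoun, and E.~Steingr\'imsson, Permutations, pattern covers, posets and positivity, Part II: Regular pattern packings and moment sequences, arXiv:2611.12829, 2026.

\bibitem{DR}
A.~Duane and J.~Remmel, Minimal overlapping patterns in colored permutations, \emph{Electron. J. Combin.} 18(2) (2011), P25.

\bibitem{DE}
T.~Dwyer and S.~Elizalde, Wilf equivalence relations for consecutive patterns, \emph{Adv. in Appl. Math.} 99 (2018), 134--157. Statements are numbered as cited in \cite{LS}.

\bibitem{E13}
S.~Elizalde, The most and the least avoided consecutive patterns, \emph{Proc. Lond. Math. Soc.} 106 (2013), 957--979.

\bibitem{E16}
S.~Elizalde, A survey of consecutive patterns in permutations, in \emph{Recent Trends in Combinatorics}, Springer, 2016, 601--618.

\bibitem{EN03}
S.~Elizalde and M.~Noy, Consecutive patterns in permutations, \emph{Adv. in Appl. Math.} 30 (2003), 110--125.

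\bibitem{EN12}
S.~Elizalde and M.~Noy, Clusters, generating functions and asymptotics for consecutive patterns in permutations, \emph{Adv. in Appl. Math.} 49 (2012), 351--374.

\bibitem{GJ}
I.~P. Goulden and D.~M. Jackson, An inversion theorem for cluster decompositions of sequences with distinguished subsequences, \emph{J. London Math. Soc.} (2) 20 (1979), 567--576.

\bibitem{LS}
M.~Lee and A.~Sah, Constraining strong c-Wilf equivalence using cluster poset asymptotics, arXiv:1807.04921, 2018.

\bibitem{Ma}
P.~Massart, The tight constant in the Dvoretzky--Kiefer--Wolfowitz inequality, \emph{Ann. Probab.} 18 (1990), 1269--1283.

\bibitem{St}
R.~P. Stanley, Two poset polytopes, \emph{Discrete Comput. Geom.} 1 (1986), 9--23.

\end{thebibliography}

\end{document}
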